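\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fa}{\mathfrak a}
\newcommand{\va}{\mathbf a}
\newcommand{\vb}{\mathbf b}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ad}{ad}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\allowdisplaybreaks

\title{\bf Bases for Infinite Inverse Binomial Sums\\ in Every Weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider infinite nested sums with the factor $x^n/\binom{2n}{n}$ and determine a basis for them in every weight and at every algebraic argument $0<x<4$. At $x=1$ and $x=3$ the $2^{k-1}$ sums of weight $k$ reduce, with denominators prime to $3$, to an explicit subset whose size grows like the tribonacci numbers. The motivic versions of the remaining sums are linearly independent. At all other arguments there is no motivic linear relation at all. We obtain similar bases for a larger family that includes sums with the harmonic number $H_{2n}$. At $x=2$ this family is a basis for the cyclotomic multiple zeta values of level $4$.
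\end{abstract}

\section{Introduction}

For a composition $\va=(a_1,\dots,a_r)$ of \emph{weight} $|\va|=a_1+\dots+a_r$ and for $0<x<4$ let
\[
\sigma_x(\va)=\sum_{n_1>\dots>n_r>0}\frac{x^{n_1}}{\binom{2n_1}{n_1}\,n_1^{a_1}\cdots n_r^{a_r}}.
\]
Known evaluations in low weight give relations such as
\begin{align*}
5\,\sigma_1(4)&=51\,\sigma_1(2,2),\\
10\,\sigma_1(3,1)&=6\,\sigma_1(2,2)-15\,\sigma_1(2,1,1),\\
224\,\sigma_1(4,1)&=-11\,\sigma_1(5)+165\,\sigma_1(2,3)+6\,\sigma_1(2,2,1),\\
4\,\sigma_3(1,1,1)&=3\,\sigma_3(1,2).
\end{align*}
We ask which sums can be eliminated in this way when the weight is arbitrary.

Such sums were studied in \cite{Zucker,BBK}, and in connection with Feynman diagrams in \cite{KV,DK,KK}. They are expressed through harmonic polylogarithms in all weights in \cite{KWY}. Ablinger \cite{Ablinger} evaluated many of them at $x=1,2,3$ by means of tables of relations between cyclotomic polylogarithms. In this way he proved conjectures of Sun \cite{Sun} of weight at most $6$. Au \cite{Au}, Xu and Zhao \cite{XZ}, Zhou \cite{Zhou}, and Sun and Zhou \cite{SZ} showed that large classes of binomial series lie in spaces of cyclotomic multiple zeta values. Akhilesh \cite{Akhilesh} proved that the $\sigma_1(\va)$ span a space containing all multiple zeta values. On the relations between the $\sigma_1(\va)$ themselves he gave partial results and conjectures. To our knowledge no basis was known in general weight, nor any bound on the dimension with growth rate less than $2$.

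We say that $\va$ has \emph{type} $1$ if $a_1=1$, and type $0$ otherwise. Sums with outer factor $1/\bigl((2n+1)\binom{2n}n\bigr)$ become sums of type $1$ after a shift of $n$. Each sum has a motivic version (Section~3). We call a set of sums a \emph{motivic basis} of a family if, in each weight and type, their motivic versions form a basis of the $\Q$-span of the motivic versions of the family. This implies, without any hypothesis, that every real sum of the family is a rational linear combination of basis sums of the same weight and type. Linear independence of the real basis sums would follow from Grothendieck's period conjecture; we do not prove it.

\begin{theorem}\label{thm:main}
Let $0<x<4$ be algebraic. The following sums form a motivic basis of the $\sigma_x(\va)$.
\begin{enumerate}
\item[(i)] For $x=1$: the sums $\sigma_1(3)$, $\sigma_1(5)$ and the $\sigma_1(a_1,\dots,a_r)$ with
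\[
a_1\le2,\qquad a_2,\dots,a_{r-1}\le3,\qquad a_r\le6.
\]
\item[(ii)] For $x=3$: the sums $\sigma_3(\vb,\{1\}^j)$ other than $\sigma_3(1,1,1)$, where $0\le j\le4$ and the possibly empty composition $\vb$ neither ends in $1$ nor has two adjacent parts equal to $1$.
\item[(iii)] For $x\ne1,3$: all the sums $\sigma_x(\va)$.
\end{enumerate}
In (i) and (ii) the coefficients of any sum in this basis have denominators prime to $3$.
\end{theorem}

Several of Sun's identities contain the harmonic number $H_{2n}$. To include these we follow the idea of the deformed series in \cite{SZ} and define sums $\sigma_x^{(j)}(\va)$ of weight $|\va|+j$ by
\begin{equation}\label{eq:def}
\sigma_x(\va;\varepsilon)=\sum_{j\ge0}\sigma^{(j)}_x(\va)\,\varepsilon^j
=\sum_{n_1>\dots>n_r>0}\frac{(1+\varepsilon)_{n_1}^2}{(1+2\varepsilon)_{2n_1}}\,
\frac{x^{n_1+\varepsilon}}{(n_1+\varepsilon)^{a_1}\cdots(n_r+\varepsilon)^{a_r}},
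\end{equation}
and by $\sigma_x(\emptyset;\varepsilon)=x^\varepsilon$.

\begin{theorem}\label{thm:def}
Let $0<x<4$ be algebraic. In positive weight, the following sums form a motivic basis of the $\sigma^{(j)}_x(\va)$.
\begin{enumerate}
\item[(i)] For $x=1$: those with $j\le1$, $\va\neq\emptyset$, $a_1\le2$ and all $a_i\le3$.
\item[(ii)] For $x=3$: those in which $\va$ has no two adjacent parts equal to $1$.
\item[(iii)] For $x\ne1,3$: all of them.
\end{enumerate}
Again the coefficients in (i) and (ii) have denominators prime to $3$.
\end{theorem}

The proof has three steps.
\begin{enumerate}
\item Write the sums as iterated integrals, indexed by the words in three letters that obey a parity rule (Section~2), and show that their span is stable under the motivic Galois group (Section~3).
\item Use this action to prove independence for $x\ne1,3$. At $x=1$ and $x=3$ one of $\log x$ and $\log(4-x)$ vanishes, which leads to an upper bound for the dimension (Section~4).
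\item Attain this bound by computing the action of two elements of $\mathrm{Gal}(\overline\Q/\Q)$ modulo $3$ (Section~5).
\end{enumerate}
Section~6 completes the proofs and lists consequences. Bounding dimensions by motivic derivations follows Brown \cite{Brown} and Glanois \cite{Glanois}, and the argument modulo $2$ for $x=2$ follows Deligne \cite{Deligne10}. The operators $\gamma-\chi(\gamma)^k$ of Section~5 are modelled on constructions of Ihara \cite{Ihara} and Sharifi \cite{Sharifi}. Tribonacci dimensions were conjectured by Broadhurst \cite{Broadhurst} for a different family, attached to the golden ratio. We do not treat the sums of \cite{Ablinger} with $\binom{2n}n$ in the numerator or with higher powers of $2n+1$.

\section{Generating Functions and Iterated Integrals}

Write $x=4\sin^2(\theta/2)$ with $0<\theta<\pi$, and put $\xi=e^{i\theta}$ and $T=\tan(\theta/2)$. On $U=\mathbb P^1\setminus\{0,1,-1,\infty\}$ we attach to three letters the forms
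\[
X:\ d\log(2-z-z^{-1}),\qquad Y:\ d\log(2+z+z^{-1}),\qquad Z:\ d\log z.
\]
At $z=\xi$ the first two functions take the values $x$ and $4-x$. For a word $w$ let $I(w)$ be its iterated integral along the arc $p$ of the unit circle from $1$ to $\xi$. The \emph{leftmost} letter is integrated first. At $1$ we regularize with the tangent vector $i$, so that $I(X^j)=\log^j(x)/j!$.

The \emph{type} of a word is its number of letters $Z$ modulo $2$. A word is \emph{allowed} if every $X$ in it follows a prefix of type $0$ and every $Y$ follows a prefix of type $1$. There are $2^k$ allowed words of length $k$. Let $w(\emptyset)$ be the empty word, and define
\begin{gather*}
w(1,\vb)=\begin{cases}w(\vb)Z&\text{if $\vb$ has type }0,\\ w(\vb)Y&\text{if $\vb$ has type }1,\end{cases}\\
w(2,\vb)=w(1,\vb)Z,\qquad w(a+1,\vb)=w(a,\vb)X\quad(a\ge2).
\end{gather*}
Then $(j,\va)\mapsto X^jw(\va)$ is a bijection onto the allowed words. It preserves the type and sends weight to length.

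\begin{example}
We have $w(2,3)=ZZXZZ$, $w(5)=ZZXXX$, $w(2,2,1)=ZYZZZ$, $w(1,2,1)=ZYZZ$ and $w(1,1,1,1)=ZYYY$.
\end{example}

Representations of the following kind are well known, see \cite{DK,KWY,Ablinger,Akhilesh}.

\begin{lemma}\label{lem:int}
If $\va$ has type $e$ and $w(\va)$ contains $n_Y$ letters $Y$ and $n_Z$ letters $Z$, then
\[
I(X^jw(\va))=(-1)^{n_Y}\,i^{n_Z}\,T^{-e}\,\sigma_x^{(j)}(\va).
\]
\end{lemma}

\begin{proof}
Write $\sigma(\va)=\sigma_x(\va;\varepsilon)$ and $\vartheta=x\,d/dx$. Clearly $\vartheta\sigma(a+1,\vb)=\sigma(a,\vb)$. The numbers $b_n=(1+\varepsilon)_n^2/(1+2\varepsilon)_{2n}$ satisfy
$\bigl(4(n+\varepsilon)+2\bigr)b_{n+1}=(n+1+\varepsilon)b_n$. Hence
\[
(4\vartheta-2)\sigma(1,\vb)=x\bigl(\vartheta\sigma(1,\vb)+\sigma(\vb)\bigr).
\]
Since $\vartheta T=2T/(4-x)$ and $d\theta=T\,dx/x$, we obtain
\[
d\bigl(\sigma(1,\vb)/T\bigr)=\sigma(\vb)\,d\theta=-\bigl(\sigma(\vb)/T\bigr)\,d\log(4-x),\qquad
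d\sigma(2,\vb)=\bigl(\sigma(1,\vb)/T\bigr)\,d\theta.
\]
For $\va\ne\emptyset$ and small $\varepsilon$, the function $T^{-e}\sigma(\va)$ tends to $0$ with $x$. The claim follows by induction on $|\va|$, starting from $x^\varepsilon=\sum_j I(X^j)\varepsilon^j$.
\end{proof}

\section{From Iterated Integrals to Motivic Periods}

We recall what we need from \cite{Deligne89,DG}; for motivic periods see \cite{BrownNotes,Glanois}. Let $F\subset\mathbb C$ be a number field that contains $\xi$ and is stable under complex conjugation. Consider the mixed Tate motives over $F$, or over a ring of $S$-integers of $F$.

\smallskip
(M1) The effective motivic periods form a graded $\Q$-algebra $\cH$ with $\cH_0=\Q$ and with a period homomorphism to $\mathbb C$. The graded Lie algebra $\fu$ of the unipotent motivic Galois group acts on $\cH$ by derivations, and $\fu_j$ lowers the weight by $j$. It is free. Its generators of weight $1$ are dual to the units tensored with $\Q$, and those of weight $j\ge2$ are dual to $K_{2j-1}(F)\otimes\Q$. The elements of $\cH_k$ killed by $\fu$ are the rational multiples of $(2\pi i)^k$. Complex conjugation acts compatibly on $\cH$ and $\fu$.

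\smallskip
(M2) For $F$-rational or tangential base points $a,b$ of $U$, the completed linear span $\cP_{a,b}$ of the paths from $a$ to $b$ is a pro-object of this category. Composition of paths, local monodromy and automorphisms of $U$ are morphisms. The canonical realization of $\cP_{a,b}$ is $\Q\langle\!\langle X,Y,Z\rangle\!\rangle$, and the logarithms of the local monodromies at $0,1,-1$ are
\[
e_0=Z-X-Y,\qquad e_1=2X,\qquad e_{-1}=2Y.
\]
For $f\in\fu_j$ let $\psi(b)$ be the image under $f$ of $1\in\cP_{0,b}$. It is a Lie polynomial of degree $j$. Compatibility with composition and local monodromy shows that $f$ acts on $\cP_{a,b}$ by
\begin{equation}\label{eq:action}
f(w)=-\psi(a)w+D(w)+w\psi(b),
\end{equation}
where $D$ is the derivation with $D(e_0)=0$ and $D(e_{\pm1})=[\psi(\pm1),e_{\pm1}]$. Iterated integrals have motivic versions in $\cH$, and these satisfy
\begin{equation}\label{eq:dual}
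\sum_w f(I(w))\,w=\sum_wI(w)\,f(w).
\end{equation}
At $0,\pm1$ we use tangent vectors in $\{\pm1,\pm i\}$. Two such vectors at the same point are identified by a rotation followed by the compensating power of the local loop. The exponents lie in $\frac14\Z$, so the identification is also valid in pro-$3$ completions.

\smallskip
(M3) For a root of unity $\eta$ and $k\ge2$, the motivic polylogarithm $\Li_k(\eta)$ is minus the coefficient of $e_1e_0^{k-1}$ in the straight path from $0$ to $\eta$. It is killed by $\fu_j$ for $j<k$ and satisfies the usual inversion and distribution relations. For $n\ge3$ and $\eta$ running through the primitive $n$th roots of unity, the classes of the $\Li_k(\eta)$ are Galois conjugate. They span $K_{2k-1}(\Q(\mu_n))\otimes\Q$, which has dimension $\varphi(n)/2$.

\smallskip
From now on all integrals and constants are motivic. The motivic version of $\sigma_x^{(j)}(\va)$ is defined by Lemma~\ref{lem:int}, with $i$ and $T$ treated as scalars.

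The involution $\iota(z)=1/z$ fixes $X$ and $Y$ and changes the sign of $Z$. It maps $p$ to the conjugate path. Hence complex conjugation multiplies $I(w)$ by $(-1)^e$ if $w$ has type $e$. In particular, linear relations split according to weight and type.

The words that are not allowed span the canonical realization of the subobject
\begin{equation}\label{eq:J}
\cP_{1,1}^-\,e_1\,\cP_{1,\xi}+\cP^+_{1,-1}\,e_{-1}\,\cP_{-1,\xi}\ \subset\ \cP_{1,\xi},
\end{equation}
where $\pm$ denotes the eigenspaces of $\iota$. Let $M$ be the quotient of $\cP_{1,\xi}$ by \eqref{eq:J}, and let $C$ be the quotient of $M$ by the image of $e_1\cP_{1,\xi}$. The \emph{words of $M$} are the allowed words; they correspond to the $\sigma_x^{(j)}(\va)$. The \emph{words of $C$} are the allowed words not beginning with $X$; they correspond to the $\sigma_x(\va)$. By \eqref{eq:dual}, the spans $S(M),S(C)\subset\cH$ of the corresponding $I(w)$ are stable under $\fu$.

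An element of $\fu_1$ is a homomorphism $\nu$ from the units to $\Q$. For it we have $\psi(1)=2\nu(2)Y$, $\psi(-1)=2\nu(2)X$ and $\psi(\xi)=\nu(\xi)Z+\nu(x)X+\nu(4-x)Y$. No allowed word begins with $Y$ or contains $XY$ or $YX$. So \eqref{eq:action} shows that $\nu$ acts on $M$ and $C$ by
\begin{equation}\label{eq:wt1}
w\longmapsto w\bigl(\nu(\xi)Z+\nu(x)X+\nu(4-x)Y\bigr).
\end{equation}

We shall also need a few evaluations of low weight. Put $\omega=e^{2\pi i/3}$, $s_k=\operatorname{Im}\Li_k(\omega)$ and
\[
c_k=\tfrac12\,3^{k-1}\bigl(\Li_k(\omega)+(-1)^{k-1}\Li_k(\bar\omega)\bigr).
\]
Thus $c_2=3is_2$, $c_3=-4\zeta_3$, $c_4=27is_4$, $c_5=-40\zeta_5$, and $c_k-3^{k-1}\Li_k(\omega)\in\Q(2\pi i)^k$. Evaluations like those below are classical for real numbers \cite{Zucker,BBK,Ablinger}, but we need them in $\cH$.

\begin{lemma}\label{lem:ids}
For $x=1$ we have
\begin{gather*}
c_2=-I(XZ),\qquad c_3=8I(ZZX)-12I(ZYZ),\\
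c_5=\tfrac5{14}\bigl(211\,I(ZZXXX)-195\,I(ZZXZZ)-54\,I(ZYZZZ)\bigr).
\end{gather*}
For $x=3$ we have $c_2=-I(ZY)$ and $c_4=-28\,I(ZYYY)+24\,I(ZYZZ)$.
\end{lemma}

\begin{proof}
We use shuffle products (which include integration by parts), composition and homotopy of paths, M\"obius transformations and complex conjugation. All of these are valid for motivic integrals.

Let $P$ be a polynomial of degree at most $4$ with $P(0)=0$, and write $\Li_k(\pm e^{i\phi})=C_k+iS_k$. Integration by parts gives
\begin{equation}\label{eq:parts}
\int_0^\theta P(\phi)\,d\log|1\mp e^{i\phi}|^2=2\bigl[-PC_1+P'S_2+P''C_3-P'''S_4-P''''C_5\bigr]_0^\theta.
\end{equation}
For odd $k\ge3$, the real parts of $\Li_k$ at $-1$, $\omega$ and $e^{i\pi/3}$ are $\zeta_k$ times
\[
2^{1-k}-1,\qquad \tfrac12(3^{1-k}-1),\qquad \tfrac12(1-2^{1-k})(1-3^{1-k}).
\]
For even $k$ we have $\operatorname{Im}\Li_k(e^{i\pi/3})=(1+2^{1-k})s_k$. In particular $I(XZ)=-2i\operatorname{Im}\Li_2(\xi)=-c_2$ for $x=1$. Taking $P=\phi^a(\theta-\phi)^b/(a!\,b!)$ in \eqref{eq:parts} we find, for $\theta=\pi/3$,
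\begin{align*}
\sigma_1(3)&=3\theta s_2-\tfrac43\zeta_3,&\sigma_1(2,3)&=-\tfrac23\theta^2\zeta_3-\tfrac{27}4\theta s_4+\tfrac{58}9\zeta_5,\\
\sigma_1(2,1)&=-2\theta s_2+\tfrac{11}9\zeta_3,&\sigma_1(2,2,1)&=\tfrac32\theta^2\zeta_3+2\theta s_4-\tfrac{575}{162}\zeta_5,
\end{align*}
and, for $\theta=2\pi/3$,
\[
\sigma_3(1,1)=3\sqrt3\,s_2,\qquad\sigma_3(1,2,1)=\sqrt3\bigl(\tfrac73\theta\zeta_3-\tfrac{27}4s_4\bigr).
\]

Two sums remain. Put $\ell=\log(4\sin^2(\phi/2))$ and $\Lambda=\frac12(\ell+i(\phi-\pi))=\log(1-e^{i\phi})$. The segment $[0,1]$ is homotopic to the path $1-e^{-i\phi}$, $0\le\phi\le\pi/3$, followed by the arc from $e^{i\pi/3}$ to $1$. Integrating by parts on the first piece gives
\[
\int_0^1\log^a(z)\log^3(1-z)\frac{dz}z=-\frac{(i\pi/3)^{a+4}}{a+1}-i\int_0^{\pi/3}\Bigl(\frac{3\phi^2\bar\Lambda^{a+1}}{a+1}+(i\phi)^a\Lambda^3\Bigr)d\phi.
\]
For $a=1$ the left side is $6\zeta(3,1,1)=12\zeta_5-\pi^2\zeta_3$, a standard relation between motivic multiple zeta values. Taking real parts and using \eqref{eq:parts} we get, with $\theta=\pi/3$,
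\begin{align*}
\sigma_1(5)=-\frac16\int_0^{\pi/3}\phi\,\ell^3d\phi
&=-8\zeta(3,1,1)-\frac12\int_0^{\pi/3}\phi(\phi-\pi)(3\phi-\pi)\,\ell\,d\phi\\
&=\theta^2\zeta_3+\tfrac{27}4\theta s_4-\tfrac{19}3\zeta_5.
\end{align*}
For $a=0$ the imaginary part shows that the integral of $\ell^3-3(\phi-\pi)^2\ell$ over $[0,\pi/3]$ is $-12\int_0^{\pi/3}\phi^2\ell\,d\phi$. Its integral over $[0,\pi]$ is zero, because $\log^3(1-z)\,dz/z$ has integral zero around the unit circle. Hence, with $\theta=2\pi/3$,
\[
\frac{\sigma_3(1,1,1,1)}{\sqrt3}=\frac16\int_{\pi/3}^\pi\ell^3d\phi
=\frac12\int_{\pi/3}^\pi(\phi-\pi)^2\ell\,d\phi+2\int_0^{\pi/3}\phi^2\ell\,d\phi=-2\theta\zeta_3+\tfrac{27}4s_4.
\]
Combining these evaluations yields
\begin{gather*}
\zeta_3=2\sigma_1(3)+3\sigma_1(2,1),\qquad112\,\zeta_5=211\,\sigma_1(5)+195\,\sigma_1(2,3)-54\,\sigma_1(2,2,1),\\
27\sqrt3\,s_4=28\,\sigma_3(1,1,1,1)+24\,\sigma_3(1,2,1).
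\end{gather*}
Now apply Lemma~\ref{lem:int}.
\end{proof}

\section{Relations between the Sums}

We first settle the arguments at which there are no relations.

\begin{lemma}\label{lem:generic}
If $x\ne1,3$, the $I(w)$ with $w$ allowed are linearly independent over $\Q$.
\end{lemma}

\begin{proof}
Let $N_k\subset M_k$ consist of the elements $\sum_{|w|=k}h(I(w))\,w$, where $h$ runs over the linear forms on $\cH_k$. We must show that $N_k=M_k$. By \eqref{eq:dual}, $N=\bigoplus N_k$ is stable under $\fu$. It contains the empty word. The numbers $x$ and $4-x$ are nonzero in $F^\times\otimes\Q$ and are fixed by conjugation, whereas $\xi$ is inverted. So there is a $\nu$ with $\nu(\xi)=0$ and $\nu(x)\nu(4-x)\ne0$. Call it $f_1$.

If $\xi$ is not a root of unity, there is also a $\nu$ with $\nu(\xi)=1$ and $\nu(x)=\nu(4-x)=0$. By \eqref{eq:wt1}, these two operators produce every allowed word from the empty word, up to a nonzero factor.

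Now let $\xi$ be a root of unity and $F=\Q(\xi)$. The \emph{depth} of a word is its number of letters $X$ and $Y$. For $f_j\in\fu_j$, $j\ge2$, put $\lambda(\eta)=f_j(\Li_j(\eta))$ and $\ad(v)=vZ-Zv$. Modulo depth at least $2$,
\[
\psi(b)\equiv-2\lambda(b)\ad^{j-1}(X)-2\lambda(-b)\ad^{j-1}(Y)\qquad(b=\pm1,\xi).
\]
By \eqref{eq:action}, $f_j$ raises the depth. The part of $-\frac12f_j$ that raises it by exactly one is
\begin{equation}\label{eq:gr}
w\longmapsto w\bigl(\lambda(\xi)\ad^{j-1}(X)+\lambda(-\xi)\ad^{j-1}(Y)\bigr)
\end{equation}
plus an operator whose entries are integer combinations of $\lambda(1)$ and $\lambda(-1)$.

Suppose that $\xi\ne i$. Then the orders $n$ of $\xi$ and $-\xi$ satisfy $\varphi(n)\ge4$. By (M3), the classes of $\Li_j(\pm\xi)$ are not rational multiples of that of $\zeta_j$. So we can choose $f_j$ with $\lambda(\pm1)=0$ and $\lambda(\pm\xi)\neq0$. Since $I(Z^{n_0})\neq0$, the space $N$ contains an element equal to $Z^{n_0}$ modulo positive depth. Apply $f_{n_1+1},\dots,f_{n_r+1}$ to it in this order. The result has depth at least $r$. Order the words of depth $r$ lexicographically by their exponents of $Z$, read from the right. By \eqref{eq:wt1} and \eqref{eq:gr}, the largest word that occurs is the unique allowed word $Z^{n_0}W_1Z^{n_1}\cdots W_rZ^{n_r}$ with $W_i\in\{X,Y\}$. Every allowed word has this form. So the elements obtained are triangular, and $N_k=M_k$.

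If $\xi=i$, normalize $f_1$ by $\nu(2)=1$ and $f_j$ by $\lambda(i)=1$. Then $\lambda(-i)=\pm1$, while
$\lambda(-1)=2^{j-1}(\lambda(i)+\lambda(-i))$ and $\lambda(1)=\lambda(-1)/(2^{1-j}-1)$ lie in $2\Z_{(2)}$. So in each depth the same argument works modulo $2$.
\end{proof}

For the rest of this section and in Section~5 let $x\in\{1,3\}$. We work over $\Z[\omega,\frac16]$ and treat both cases together with the following notation.
\[
\begin{array}{c|c|c|c|c|c}
x&A&B&u&q&m\\\hline
1&X&Y&ZZ&0&3\\
3&Y&X&Z&1&2
\end{array}
\]
An allowed word of type $q$ can be continued by $A$ but not by $B$, and one of type $1-q$ by $B$ but not by $A$. The word $uA$ has length $m$ and is the shortest word of $C$ that contains $A$.

Call an allowed word \emph{good} if every $A$ in it is immediately followed by $Z$. Let $W(M)$ be the set of good words. Let $W(C)$ consist of
\begin{itemize}
\item the good words of $C$,
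\item the allowed words $uA^jZv$ with $2\le j\le4$, where every $A$ in $v$ is immediately followed by~$Z$,
\item the two words $uA$ and $uA^3$.
\end{itemize}
Apart from the empty word, $W(C)$ corresponds to the sums listed in Theorem~\ref{thm:main}, and $W(M)$ to those in Theorem~\ref{thm:def}. Indeed, a part $a_i\ge2$ contributes a run of $a_i-2$ letters $X$. A part $a_i$ begins with $Y$ exactly when $a_{i+1}=1$, and this $Y$ is followed by $Z$ exactly when $a_i\ge2$.

The Lie algebra $\fu$ has generators $f_1,f_1'$ of weight $1$, dual to $\log3$ and $\log2$, and one generator $f_j$ in each weight $j\ge2$, dual to $c_j$. Conjugation multiplies $c_j$ by $(-1)^{j-1}$, and we choose $f_j$ to be an eigenvector with this eigenvalue. By \eqref{eq:wt1}, $f_1'$ acts on $M$ as zero and $f_1$ acts as right multiplication by $B$. In what follows, lower indices denote the weight and upper indices the type, taken modulo $2$. An element of $\cH$ has type $e$ if conjugation multiplies it by $(-1)^e$.

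\begin{lemma}\label{lem:upper}
For $V=M$ and $V=C$ we have $\dim S(V)^e_k\le|W(V)^e_k|$.
\end{lemma}

\begin{proof}
Let $S\subset\cH$ be any graded subspace that is stable under $\fu$ and conjugation, with $f_1'S=0$ and $f_1S^q=0$. The spaces $S(V)$ are of this kind, since no allowed word of type $q$ ends in $B$. By (M1), the kernel of $h\mapsto(f_jh)_{j\ge1}$ on $S_k^e$ lies in $\Q(2\pi i)^k$. Hence $d_k^e=\dim S_k^e$ satisfies
\begin{equation}\label{eq:rec}
d_k^e\le[k\equiv e\bmod2]+[e\ne q]\,d_{k-1}^e+\sum_{j=2}^kd_{k-j}^{\,e+j-1},
\end{equation}
where a bracket is $1$ if its condition holds and $0$ otherwise.

Put $\Delta=1-t-t^2-t^3$. Counting the words, including the empty one, gives the following series $G_e=\sum_k|W(V)_k^e|\,t^k$:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
&G_0&G_1\\\hline
x=1,\ V=M&(1-t)/\Delta&(t+t^2)/\Delta\\
x=3,\ V=M&1/\Delta&t/\Delta\\
x=1,\ V=C&1+t^3+t^5+tG_1&t(1+t^4+t^5+t^6)/\Delta\\
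x=3,\ V=C&1+(t^2+t^3+t^4+t^5+t^6)/\Delta&t^2+t^4+tG_0
\end{array}
\]
In every row one checks that
\[
(1-t^2-t^3)G_q-t^2G_{1-q}=t^q,\qquad(1-t-t^2)G_{1-q}-t^2G_q=t^{1-q}-(1-t^2)E,
\]
with $E=0$ for $V=M$ and $E=t^{m-1}+t^{m+1}$ for $V=C$. So the numbers $|W(V)_k^e|$ satisfy \eqref{eq:rec} with equality, except when $V=C$, $e=1-q$ and $k=m\pm1$.

In these exceptional cases the bound is trivial, because every word of $C$ is good. The words in question are $ZY$, $ZYYY$, $ZYZZ$, $ZZZY$, $ZZXZ$ for $x=1$, and $ZZX$, $ZYZ$ for $x=3$. The lemma follows by induction on $k$.
\end{proof}

\section{The Galois Action modulo 3}

To prove independence we construct linear forms $\cH\to\Q_3$. Let $\Gamma$ be the absolute Galois group of $\Q(\omega,\sqrt[3]2)$. Let $\chi:\Gamma\to1+3\Z_3$ be the cyclotomic character. For $y\in\Q(\omega)^\times$ let $\kappa_g(y)\in\F_3$ be the Kummer character, given by $g(\sqrt[3]y)=\omega^{\kappa_g(y)}\sqrt[3]y$. Since $\omega,2,3$ are independent modulo cubes in $\Q(\omega)$, there are $\gamma,\tau\in\Gamma$ with
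\[
\chi(\gamma)=4,\quad\kappa_\gamma(3)=0,\qquad\qquad\chi(\tau)=1,\quad\kappa_\tau(3)\ne0.
\]
Then $\kappa_\gamma(\omega)\ne0$ and $\kappa_\tau(\omega)=0$.

The group $\Gamma$ acts on the $3$-adic realization of a mixed Tate motive, which is the Betti realization tensored with $\Q_3$. The element $\gamma$ acts on $\Q_3(k)$ by $4^k$. Its eigenspaces therefore split the weight filtration, functorially and compatibly with tensor products. We use this splitting to identify the $3$-adic realization with the canonical one tensored with $\Q_3$. Then $\Gamma$ acts through the $\Q_3$-points of the motivic Galois group.

Composing this identification with $g\in\Gamma$ gives an isomorphism between the Betti and the canonical fibre functor over $\Q_3$. It therefore defines a homomorphism $\langle g,\cdot\rangle:\cH\to\Q_3$. We extend the notation linearly to $\beta\in\Z_3[\Gamma]$. By construction,
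\begin{equation}\label{eq:betap}
\beta p=\sum_w\langle\beta,I(w)\rangle\,w,
\end{equation}
and likewise for other paths. In particular, \emph{the coefficients of $\beta p$ satisfy all linear relations that hold between the $I(w)$}. By (M3), $c_k$ is a period of an extension of $\Q(0)$ by $\Q(k)$. Hence
\begin{equation}\label{eq:equiv}
\langle g\beta,c_k\rangle=\chi(g)^k\langle\beta,c_k\rangle\qquad\text{if $\beta$ has augmentation }0.
\end{equation}

Let $V$ be $M$ or $C$ with the path $p$, or $\cP_{0,\omega}$ or $\cP_{0,\bar\omega}$ with the straight path, also denoted by $p$. Let $\eta$ be the endpoint of the path. We say that $\beta$ has \emph{order $k$} in $V$ if the image of $\beta p$ in $V$ contains no word of length less than $k$. Its part $\beta_k$ of length $k$, which may be zero, is then called the \emph{leading part}.

\begin{lemma}\label{lem:mod3}
Let $\beta$ have order $k$ in $V$. Then $\beta_k$ has coefficients in $\Z_3$. For $g\in\Gamma$, the element $(g-\chi(g)^k)\beta$ has order $k+1$, and its leading part is congruent modulo $3$ to
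\[
\beta_k\bigl(\kappa_g(\eta)e_0+\kappa_g(1-\eta)e_1+\kappa_g(1+\eta)e_{-1}\bigr).
\]
In $M$ and $C$ this equals $\pm\beta_kZ$ for $g=\gamma$ and $\pm\beta_kB$ for $g=\tau$.
\end{lemma}

\begin{proof}
Let $\pi_1$ be the pro-$3$ fundamental group of $U$ at the starting point of $p$. It is free on loops $l_0,l_1,l_{-1}$ around the three finite punctures. Let $\fa$ be the augmentation ideal of $\Z_3[[\pi_1]]$. Since $2$ is a unit, $\fa^kp/\fa^{k+1}p$ is the free $\Z_3$-module on the words of length $k$ in $X,Y,Z$.

Every word that is killed in $V$ is the lowest term of an element of $\Z_3[[\pi_1]]p$ that is killed in $V$. For example, take $w'Xw''$ with $w'$ of type $1$. Lift $w'$ to an integral element of $\cP_{1,1}$ and apply $(1-\iota)/2$. Then multiply by $(l-1)/2$, where $l$ is the local loop at $1$, and by an integral lift of $w''$. The result lies in \eqref{eq:J}. The other cases are the same. Subtracting such elements from $\beta p$, one length at a time, we may represent its image in $V$ by $ap$ with $a\in\fa^k$. This proves the integrality.

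For $g\in\Gamma$ we have $g(l_c)=h_cl_c^{\chi(g)}h_c^{-1}$ and $g(p)=hp$ with $h_c,h\in\pi_1$. The classes of $h_c$ and $h$ in $H_1(U,\F_3)$ are given by the Kummer characters of the values, or leading coefficients, of $z$, $z-1$, $z+1$ at the ends of the corresponding paths. At the tangential base points these numbers lie in $\{\pm1,\pm2\}$, so their characters vanish on $\Gamma$. Thus $h_c-1\in3\fa+\fa^2$, and the class of $h$ is the bracket in the statement.

Since also $\binom{\chi(g)}2\equiv0\pmod3$, we get $g(l_c-1)\equiv\chi(g)(l_c-1)$ modulo $3\fa^2+\fa^3$. It follows that $g(a)\equiv\chi(g)^ka$ modulo $3\fa^{k+1}+\fa^{k+2}$. Therefore
\[
(g-\chi(g)^k)(ap)\equiv a(h-1)p\pmod{(3\fa^{k+1}+\fa^{k+2})p}.
\]
Finally, for $\eta=\xi$ the bracket equals $\kappa_g(\xi)Z+\kappa_g(x)X+\kappa_g(4-x)Y$.
\end{proof}

The next lemma is a form of the surjectivity of Soul\'e's characters at the prime $3$. We write $v_3$ for the $3$-adic valuation.

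\begin{lemma}\label{lem:val}
For $k\ge2$ we have
$v_3\langle\gamma-1,c_k\rangle\ge v_3\langle\tau-1,c_k\rangle=-v_3((k-1)!)$.
\end{lemma}

\begin{proof}
Let $\beta=(\gamma-4^{k-1})\cdots(\gamma-4)(g-1)$ with $g\in\{\gamma,\tau\}$. By \eqref{eq:equiv},
\[
\langle\beta,c_k\rangle=\langle g-1,c_k\rangle\prod_{j=1}^{k-1}(4^k-4^j),
\]
and the product has valuation $k-1+v_3((k-1)!)$. By Lemma~\ref{lem:mod3}, $\beta$ has order $k$ in $\cP_{0,\omega}$ and in $\cP_{0,\bar\omega}$. So $\langle\beta,\Li_k(\omega^{\pm1})\rangle\in\Z_3$, and $\langle\beta,c_k\rangle\in3^{k-1}\Z_3$.

Let $g=\tau$. Since $(1-\omega)^2=-3\omega$, we have $\kappa_\tau(1-\omega)\ne0$. By Lemma~\ref{lem:mod3}, the coefficient $-\langle\beta,\Li_k(\omega)\rangle$ of $e_1e_0^{k-1}$ is a unit. Also $\langle\beta,(2\pi i)^k\rangle=0$, because $\chi(\tau)=1$. Hence $v_3\langle\beta,c_k\rangle=k-1$.
\end{proof}

Lemma~\ref{lem:mod3} lets us append $Z$ or $B$ to a leading part. When $B$ is not allowed, the same operator $\tau-1$ appends $AZ$ instead.

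\begin{lemma}\label{lem:AZ}
There is a unit $a\in\Z_3^\times$ with the following property. If $\beta$ has order $k$ in $M$ or $C$ and $\beta_k$ has type $q$, then $(\tau-1)\beta$ has order $k+2$. Its leading part is $a\beta_kAZ$ plus a combination of words ending in $B$.
\end{lemma}

\begin{proof}
As $\chi(\tau)=1$, the element $\tau$ acts as $\exp(n_1+n_2+\cdots)$ with $n_j\in\fu_j\otimes\Q_3$. The space $\fu_2$ is spanned by $f_2$ and $[f_1,f_1']$, and the latter acts on $M$ as zero. The objects $\cP_{0,\pm1}$ are defined over $\Q$ and $f_2$ is odd under conjugation, so $\psi(\pm1)=0$ for $f_2$. By \eqref{eq:action}, $\tau-1$ therefore acts on $M$ as right multiplication by
\[
\lambda B+\tfrac12\lambda^2B^2+\psi,
\]
up to terms that raise the length by at least $3$. Here $\lambda\in\Q_3$ and $\psi$ is a Lie polynomial of degree $2$. Let $a$ be the coefficient of $AZ$ in $\psi$.

If $\beta_k$ has type $q$, then $\beta_kB=0$. The only words of $\psi$ that may follow $\beta_k$ are $AZ$ and $ZB$. This gives the stated form of the leading part.

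To compute $a$, consider $(\tau-1)p$ in $M$. For $x=1$ its coefficient at $XZ=AZ$ is $a$. For $x=3$ its coefficient at $ZY=ZA$ is $-a$. By Lemma~\ref{lem:ids} this coefficient is $-\langle\tau-1,c_2\rangle$, which is a unit by Lemma~\ref{lem:val}.
\end{proof}

For $C$ we need two further elements.

\begin{lemma}\label{lem:seeds}
In $C$ there is an element of order $m$ whose leading part has a unit coefficient at $uA$. There is also one of order $m+2$ whose leading part has a unit coefficient at $uA^3$.
\end{lemma}

\begin{proof}
Since $m\in\{2,3\}$, Lemma~\ref{lem:val} gives
\begin{equation}\label{eq:vals}
v_3\langle\tau-1,c_m\rangle=0,\qquad v_3\langle\tau-1,c_{m+2}\rangle=-1.
\end{equation}
It also gives a $t\in\Z_3$ such that $\alpha=(\gamma-1)-t(\tau-1)$ satisfies $\langle\alpha,c_{m+2}\rangle=0$ and $\langle\alpha,c_m\rangle\in\Z_3$. The one-letter word $B$ is zero in $C$. So $\tau-1$ has order $2$, and $\alpha$ has order $1$ with leading part a unit times $Z$.

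Let $K$ be the $\Z_3$-span of the elements $(g-\chi(g))\alpha$ with $g\in\Gamma$. It is a left ideal of $\Z_3[\Gamma]$. By \eqref{eq:equiv},
\begin{equation}\label{eq:K}
\langle K,c_m\rangle\subset3\Z_3,\qquad\langle K,c_{m+2}\rangle=0.
\end{equation}

Let $\mathcal G$ consist of the good words of $C$ of lengths $2,\dots,m+1$, together with the words $wZ$, where $w$ is a good word of $C$ of length $m+1$. We claim that every word in $\mathcal G$ is, modulo $3$, the leading part of an element of $K$.

For words without $A$ this follows from Lemma~\ref{lem:mod3}. The only other words in $\mathcal G$ are $uAZ$ and $uAZZ$. No word of $C$ of length $m-1$ contains $A$, so some element of $\Z_3\alpha+K$ has leading part exactly $u$. Apply Lemma~\ref{lem:AZ} to it. The additional words have length $m+1$ and end in $B$, so they contain no $A$ and can be removed. This gives $uAZ$, and Lemma~\ref{lem:mod3} then gives $uAZZ$. The claim is proved.

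By Nakayama's lemma, in each length from $2$ to $m+2$ the leading parts of elements of $K$ take arbitrary values in $\Z_3$ on the words of $\mathcal G$. In particular, the $I(w)$ with $w\in\mathcal G$ of length $m+1$ are independent. These words are exactly those of $W(C)_{m+1}$, so their integrals span $S(C)_{m+1}$ by Lemma~\ref{lem:upper}. Consequently, a leading part of length $m+1$ that vanishes on $\mathcal G$ is zero.

Now subtract elements of $K$ from $\tau-1$ to get an element $\beta$ of order $m$ whose leading part vanishes on $\mathcal G$. By \eqref{eq:vals} and \eqref{eq:K}, $\langle\beta,c_m\rangle$ is a unit. By Lemma~\ref{lem:ids}, $c_m$ is a $3$-adic unit times $I(uA)$, modulo the $I(w)$ with $w\in\mathcal G$. So $\beta$ is the first element required.

The element $(\gamma-4^m)\beta$ has order $m+1$. Subtracting elements of $K$, we get $\beta'$ of order $m+2$ whose leading part vanishes on $\mathcal G$. By \eqref{eq:equiv} and \eqref{eq:K},
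\[
\langle\beta',c_{m+2}\rangle=(4^{m+2}-4^m)\langle\tau-1,c_{m+2}\rangle,
\]
which is a unit by \eqref{eq:vals}. By Lemma~\ref{lem:ids}, $c_{m+2}$ is a $3$-adic unit times $I(uA^3)$, modulo the $I(w)$ with $w\in\mathcal G$. So $\beta'$ is the second element required.
\end{proof}

\section{Results}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:def}]
Parts (iii) follow from Lemmas~\ref{lem:int} and \ref{lem:generic}. Let $x\in\{1,3\}$, let $V$ be $M$ or $C$, and put $W=W(V)$. Let $L_k$ be the $\Z_3$-module of leading parts of elements of order $k$ in $V$. We show that
\begin{equation}\label{eq:onto}
\text{the coordinate projection }L_k\to\Z_3^{W_k}\text{ is surjective.}
\end{equation}

We first note what \eqref{eq:onto} implies in weight $k$. By \eqref{eq:betap} the $I(w)$, $w\in W_k$, are independent. By Lemma~\ref{lem:upper} they are then a basis of $S(V)_k$. Take the element of $L_k$ that is $1$ at $w\in W_k$ and $0$ at the other words of $W_k$. Its coefficient at any word $w'$ is the coefficient of $I(w)$ in the expansion of $I(w')$. This rational number therefore lies in $\Z_3$. With Lemma~\ref{lem:int}, these are the assertions of the theorems. It also follows that the projection in \eqref{eq:onto} is bijective. Since relations split by type, $L_k$ is the direct sum of its parts $L_k^0$ and $L_k^1$ of types $0$ and $1$.

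Let $\bar L_k$ be the reduction of $L_k$ modulo $3$. Let $\bar L_k^\circ\subset\bar L_k$ be the subspace of elements that contain no word ending in $A$. Let $W_k^\circ$ be the set of words of $W_k$ not ending in $A$. We prove by induction on $k$ that
\begin{equation}\label{eq:onto2}
\bar L_k^\circ\to\F_3^{W_k^\circ}\text{ is surjective.}
\end{equation}
This implies \eqref{eq:onto} for the same $k$. Indeed, $W_k=W_k^\circ$ unless $V=C$ and $k\in\{m,m+2\}$, and then the one additional coordinate is supplied by Lemma~\ref{lem:seeds}.

For $k=0$ take $\beta=1$. For $k\ge1$, the definition of $W$ gives
\[
W_k^\circ=W_{k-1}^{1-q}B\ \sqcup\ W'Z,\qquad W'=W_{k-1}^\circ\ \sqcup\ W_{k-2}^qA\ \sqcup\ W''.
\]
Here $W''=\{uA^3\}$ if $V=C$ and $k=m+3$, and $W''$ is empty otherwise. For $V=C$ the one-letter word $X$ is omitted from $W^q_{k-2}A$.

By Lemmas~\ref{lem:mod3} and \ref{lem:AZ}, the space $\bar L_k^\circ$ contains $\bar L_{k-1}B$ and $\bar L_{k-1}Z$. It also contains each element of $\bar L_{k-2}^qAZ$ up to words ending in $B$. By induction, $\bar L_{k-1}B$ takes arbitrary values on $W_{k-1}^{1-q}B$, and it vanishes on $W'Z$. So it suffices to show that $\bar L_{k-1}+\bar L^q_{k-2}A$ takes arbitrary values on $W'$.

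By induction, $\bar L_{k-1}^\circ$ takes arbitrary values on $W_{k-1}^\circ$ and vanishes on the rest of $W'$, and $\bar L_{k-2}^qA$ takes arbitrary values on $W_{k-2}^qA$. This settles the case of empty $W''$.

Let $V=C$ and $k=m+3$. Since $W_{m+1}=W_{m+1}^\circ$, comparing dimensions in \eqref{eq:onto} and \eqref{eq:onto2} gives $\bar L_{m+1}=\bar L_{m+1}^\circ$. So $\bar L^q_{m+1}A$ vanishes at $uA^3$. By Lemma~\ref{lem:seeds}, some element of $\bar L_{m+2}$ does not vanish there. This completes the induction.
\end{proof}

Table~\ref{tab} shows the sizes of the bases for $a_1\ge2$. For $x=1$ their generating function, including the empty composition, is
\[
\frac{1-t-t^4-t^6}{1-t-t^2-t^3}.
\]
For $x=1$ and $x=3$ the real sums of weight $k$ thus span a space of dimension $O(\varrho^k)$, where $\varrho=1.839\ldots$ is the real root of $\varrho^3=\varrho^2+\varrho+1$.

\begin{table}[ht]\centering
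\begin{tabular}{|l|r|r|r|r|r|r|r|r|r|}
\hline
weight&2&3&4&5&6&7&8&9&10\\\hline
\# sums&1&2&4&8&16&32&64&128&256\\
\# basis sums, $x=1$&1&2&2&5&8&15&28&51&94\\
\# basis sums, $x=2$&1&2&4&8&16&32&64&128&256\\
\# basis sums, $x=3$&1&2&4&8&15&27&50&92&169\\\hline
\end{tabular}
\caption{\label{tab}The sums $\sigma_x(\va)$ with $a_1\ge2$.}
\end{table}

Finally we show that many familiar constants have binomial series of this kind in every weight. Let $h_x(\va)$ be the sum $\sigma_x(\va)$ with the additional factor $H_{2n_1-1}$. Differentiating \eqref{eq:def} at $\varepsilon=0$ multiplies the summand by
\[
\log x+2H_{n_1-1}-2H_{2n_1-1}+\frac{1-a_1}{n_1}-\sum_{i\ge2}\frac{a_i}{n_i}.
\]
By the stuffle product, $\sigma_x^{(1)}(\va)+2h_x(\va)-\log(x)\,\sigma_x(\va)$ is therefore an integer combination of sums $\sigma_x(\vb)$ of weight $|\va|+1$ and of the type of $\va$. By Theorem~\ref{thm:def}(i), the sums $\sigma_1$ and $h_1$ together span the same space as all the $\sigma_1^{(j)}$.

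\begin{corollary}
The following statements hold for the actual numbers, without any hypothesis.
\begin{enumerate}
\item[(a)] The real and imaginary parts of every cyclotomic multiple zeta value of level $4$ and weight $k$ are rational linear combinations of the sums $\sigma_2^{(j)}(\va)$ of weight $k$.
\item[(b)] Let $\mu=\sum_{n_1>\dots>n_r>0}e^{i\pi n_1/3}n_1^{-b_1}\cdots n_r^{-b_r}$ have weight $k$. Then $\operatorname{Re}\mu$ and $\sqrt3\operatorname{Im}\mu$ are rational linear combinations of the $\sigma_1(\va)$ with $|\va|=k$ and the $h_1(\va)$ with $|\va|=k-1$.
\item[(c)] For even $k\ge6$, the value $L(k,\chi_{-3})$ is a rational linear combination of the sums $\sigma_1(1,a_2,\dots,a_r)$ of weight $k$. For odd $k\ge5$, the value $\zeta(k)$ is a rational linear combination of the sums $\sigma_3(\va)$ of weight $k$ with $a_1\ge2$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) The motivic periods of weight $k$ over $\Z[i,\frac12]$ form a space of dimension $2^k$, which is spanned by the values of level $4$ \cite{Deligne10}. For $x=2$ it contains the $2^k$ independent elements $I(w)$ with $w$ allowed. These are therefore a basis.

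(b) The number $\mu$ is the period of an element of the subalgebra $\cH'\subset\cH$ of motivic periods over $\Z[\omega]$ \cite{Deligne10}. This subalgebra is stable under $\fu$ and conjugation, and is killed by $f_1$ and $f_1'$. So \eqref{eq:rec} applies to $S(M)+\cH'$ and gives the bound of Lemma~\ref{lem:upper}. Since $S(M)$ attains that bound, $\cH'\subset S(M)$.

(c) Let $k\ge m+2$. The space $S(C)+\Q c_k$ satisfies \eqref{eq:rec} and agrees with $S(C)$ in the weights $m\pm1$. As in (b) it follows that $c_k\in S(C)$. Up to a nonzero rational factor, $c_k$ is $\zeta(k)$ for odd $k$ and $i\sqrt3\,L(k,\chi_{-3})$ for even $k$. Now apply Lemma~\ref{lem:int}.
\end{proof}

\end{document}
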